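\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Po}{\mathrm{Po}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{center}
{\Large\bf A first-order proof of the Chen-Stein bound\\[2pt]
for Poisson functionals}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We give a short proof of Peccati's total
variation bound for the Poisson approximation of integer-valued Poisson
functionals. It has two ingredients: (i) the Malliavin derivative is rounded to
$\{0,1\}$, which removes Taylor formulae and second differences and yields a
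sharper inequality, and (ii) the Stein factor $(1-e^{-c})/c$ is read off from a
single covariance. The remainder constant $(1-e^{-c})/c^2$ of the original
statement has to be replaced by $(1-e^{-c})/c$. Our result implies the original
inequality for $c\le1$. We show by an example that the latter is false for
$c=2$, $c=4$ and every $c\ge5$, and that the corrected constant cannot be
halved.}

\section{Introduction and motivation}

The purpose of this note is to simplify the proof of the main result of Peccati
\cite{P}, where the Chen-Stein method \cite{Chen,BHJ} was first combined with
Malliavin calculus. That work carried the approach of \cite{NP,PSTU} from normal
to Poisson approximations. It has since been extended to mixed Gaussian and
Poisson targets \cite{BP} and to Bernoulli sequences \cite{K,PT}. More recently,
reference \cite{Z} has used exchangeable pairs to obtain bounds of a different
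kind, in terms of moments, for functionals with a finite chaotic expansion.

\subsection{The inequality and its constant}

Let $F\in\dom D$ be a functional of a Poisson measure with control $\mu$, with
values in $\Zp=\{0,1,\dots\}$ and mean $c>0$ (see Section \ref{s:frame} for
definitions). We write $\kappa:=(1-e^{-c})/c$ and
\[
T_1:=E\big|c-\langle DF,-DL^{-1}F\rangle_{L^2(\mu)}\big|,\qquad
T_2:=E\int_Z\big|D_zF\,(D_zF-1)\,D_zL^{-1}F\big|\,\mu(dz).
\]
Theorem 3.1 of \cite{P} asserts that
\begin{equation}\label{e:printed}
d_{TV}(F,\Po(c))\le \kappa\,T_1+\frac{\kappa}{c}\,T_2 .
\end{equation}
Its proof bounds the second differences of the solution of the Chen-Stein
equation by $2\kappa/c$, with a reference to Daly \cite{Daly}. Krokowski
\cite[Section 2]{K} pointed out that this estimate does not follow from
\cite{Daly}, and used the bound $2\kappa$ in his Bernoulli version of the
theorem. With the same repair, the argument of \cite{P} gives
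\begin{equation}\label{e:correct}
d_{TV}(F,\Po(c))\le \kappa\,T_1+\kappa\,T_2 .
\end{equation}

We show in Section \ref{s:ex} that a repair is unavoidable: \emph{inequality
\eqref{e:printed} is false in general}. The theorem to be proved is therefore
\eqref{e:correct}, which implies \eqref{e:printed} when $c\le1$. We establish it
in a stronger form, for every $c>0$ and under exactly the assumptions of
\cite{P}.

\subsection{Motivation: two computations that can be avoided}

The proofs of \eqref{e:correct} and of its Bernoulli analogues that we know
follow the scheme of \cite{P}. Besides an integration by parts, they rest on two
computations.

\begin{itemize}
\item[--] \emph{A second-order chain rule.} One derives two discrete Taylor
formulae, one for upward and one for downward jumps, and controls their
remainders by second differences. Instead, we round each jump to the nearest
point of $\{0,1\}$. For such jumps the chain rule is exact, and the cost of
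rounding is a Lipschitz estimate.

\item[--] \emph{The Stein factor $\kappa$} of Barbour and Eagleson \cite{BE},
which is quoted without proof in \cite{P,K}. The usual argument
\cite[Lemma 1.1.1]{BHJ} splits the test set into singletons, checks the
monotonicity of two ratios of Poisson probabilities, estimates a diagonal term
and passes to complements. We obtain the factor from the one-line inequality
\eqref{e:y}, which supplies both the signs and the size of the terms involved.
\end{itemize}

Together the two replacements take about a page. No result of \cite{P} and no
estimate from Stein's method is assumed.

\begin{rem}
The Chen-Stein equation and its explicit solution are classical
\cite{Chen,BHJ}, and the sign pattern that we exploit is the one found in
\cite{BE}. Only its derivation differs; see \cite{E} for a recent treatment of
such factors through Mills ratios. Working with first differences alone is
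customary in the coupling approach \cite{BHJ}, and indicators of unit jumps
appear in the exchangeable pairs approach \cite{CDM}. We have not seen the
rounded bound \eqref{e:m1}, or a counterexample to \eqref{e:printed}, in the
literature.
\end{rem}

Section \ref{s:frame} fixes the notation, Section \ref{s:main} contains the
theorem and its proof, and Section \ref{s:ex} presents the counterexample. The
Appendix proves the two standard identities of Malliavin calculus that we use.

\section{Framework}\label{s:frame}

Let $(Z,\mathscr Z)$ be a Borel space carrying a non-atomic $\sigma$-finite
measure $\mu$. Let $\eta$ be a Poisson measure with control $\mu$, defined on
its canonical space, and put $\hat\eta=\eta-\mu$. Brackets
$\langle\cdot,\cdot\rangle$ denote the inner product of $L^2(\mu)$. For
$\Zp$-valued random variables,
$d_{TV}(X,Y)=\sup_{A\subset\Zp}|P(X\in A)-P(Y\in A)|$.

The \emph{Mecke formula} (see \cite[Section 1]{Last}) states that
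\begin{equation}\label{e:mecke}
E\int_Z h(\eta,z)\,\eta(dz)=E\int_Z h(\eta+\delta_z,z)\,\mu(dz)
\end{equation}
for measurable $h\ge0$, and hence whenever one side converges absolutely. In
particular, an almost sure property of $\eta$ holds for $\eta+\delta_z$,
$P\otimes\mu$-almost everywhere. The \emph{add-one cost}
$D^+_zG:=G(\eta+\delta_z)-G(\eta)$ of a random variable $G$ is thus well defined
up to null sets.

\subsection{Chaotic expansions and Malliavin operators}

We take for granted the construction of the multiple Wiener-It\^o integrals
$I_n$ and the chaotic decomposition (see \cite[Chapter 5]{PeTa} or
\cite[Sections 3--4]{Last}). Every $F\in L^2(P)$ is an orthogonal sum
$F=E[F]+\sum_{n\ge1}I_n(f_n)$, with symmetric kernels $f_n\in L^2(\mu^n)$ and
$E[I_n(f_n)^2]=n!\|f_n\|^2$. One defines
\[
D_zF=\sum_{n\ge1}nI_{n-1}(f_n(z,\cdot)),\qquad
L^{-1}F=-\sum_{n\ge1}\frac1nI_n(f_n).
\]
The first operator acts on the set $\dom D$ of those $F$ for which
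$E\langle DF,DF\rangle=\sum_n n\,n!\|f_n\|^2$ is finite. For every
$F\in L^2(P)$,
\begin{equation}\label{e:cont}
E\langle DL^{-1}F,DL^{-1}F\rangle=\sum_{n\ge1}(n-1)!\,\|f_n\|^2\le\Var(F).
\end{equation}

The next statement is well known \cite{NV,LP,PSTU}, and is common to our
argument and the earlier one. A proof is included in the Appendix.

\begin{lemma}\label{l:mall}
\begin{itemize}
\item[\rm(a)] If $F\in\dom D$, then $DF=D^+F$, $P\otimes\mu$-almost everywhere.
\item[\rm(b)] If $F,G\in L^2(P)$ and $D^+G\in L^2(P\otimes\mu)$, then
$\Cov(F,G)=E\langle D^+G,-DL^{-1}F\rangle$.
\end{itemize}
\end{lemma}

\section{A first-order inequality on the Poisson space}\label{s:main}

\begin{thm}[Rounded Malliavin bounds]\label{t:main}
Let $F\in\dom D$ take values in $\Zp$ and have mean $c>0$. Put
$u_z:=-D_zL^{-1}F$ and $b_z:=\1_{\{D_zF\ge1\}}$. Then, with
$\kappa=(1-e^{-c})/c$,
\begin{align}
d_{TV}(F,\Po(c))
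&\le\kappa\,E\big|c-\langle b,u\rangle\big|
   +\kappa\,E\big\langle|DF-b|,|u|\big\rangle\label{e:m1}\\
&\le\kappa\,T_1+\kappa\,T_2\label{e:m2}\\
&\le\kappa\sqrt{E\big[(c-\langle DF,u\rangle)^2\big]}+\kappa\,T_2.\label{e:m3}
\end{align}
\end{thm}

\begin{rem}\label{r:main}
\begin{enumerate}
\item Both $b$ and $|DF-b|$ are at most $|DF|$. By \eqref{e:cont}, the
right-hand side of \eqref{e:m1} is therefore always finite. The cubic term $T_2$
is allowed to be infinite.
\item The limit theorems and the rate for random graphs in \cite{P} concern
means converging to a fixed positive number. They are not affected by the change
of constant from \eqref{e:printed} to \eqref{e:m2}.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $A\subset\Zp$. Let $N$ be a Poisson random variable with mean $c$ and let
$\pi_k=P(N=k)$, so that $(k+1)\pi_{k+1}=c\pi_k$. Write
$\Delta f(k)=f(k+1)-f(k)$.

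\smallskip\noindent\emph{Step 1: The Stein factor.} Define $f:\Zp\to\mathbb R$
by $f(0)=f(1)$ and
\begin{equation}\label{e:f1}
k\pi_kf(k)=\Cov\big(\1_A(N),\1_{\{N<k\}}\big),\qquad k\ge0
\end{equation}
(both sides vanish for $k=0$). Written at $k+1$, this relation becomes
\begin{equation}\label{e:f2}
c\pi_kf(k+1)=\Cov\big(\1_A(N),\1_{\{N\le k\}}\big)
=-\Cov\big(\1_A(N),\1_{\{N>k\}}\big).
\end{equation}
Subtracting \eqref{e:f1} from \eqref{e:f2} and dividing by $\pi_k$ gives the
Chen-Stein equation
\begin{equation}\label{e:stein}
cf(k+1)-kf(k)=\1_A(k)-P(N\in A),\qquad k\ge0.
\end{equation}
Now fix $k\ge1$, and divide \eqref{e:f1} by $k$ and \eqref{e:f2} by $c$ before
subtracting. This gives
\[
\pi_k\Delta f(k)=E\big[\1_A(N)\,(y-Y)\big],\quad\text{where}\quad
Y:=\frac1k\1_{\{N<k\}}+\frac1c\1_{\{N>k\}},\quad y:=E[Y].
\]
Since $\pi_{j+1}/c=\pi_j/(j+1)$, and these numbers add up to $\kappa$,
\begin{equation}\label{e:y}
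y=\sum_{j\ge0}\frac{\pi_j}{\max(k,j+1)}\le\min\Big(\frac1k,\kappa\Big).
\end{equation}
As $\kappa<1/c$, the centered random variable $y-Y$ is therefore positive only
on $\{N=k\}$, where it equals $y$. Its positive and negative parts thus both
have mean $\pi_ky$, and so $|\Delta f(k)|\le y\le\kappa$. Since also
$\Delta f(0)=0$, the function $f$ is $\kappa$-Lipschitz on $\Zp$.

\smallskip\noindent\emph{Step 2: Rounding.} By Lemma \ref{l:mall}(a),
$F+D_zF=F(\eta+\delta_z)\in\Zp$ almost everywhere. Because $b_z\in\{0,1\}$, we
have exactly $f(F+b_z)-f(F)=b_z\Delta f(F)$. Hence
\[
D^+_zf(F)=b_z\Delta f(F)+R_z,\qquad R_z:=f(F+D_zF)-f(F+b_z).
\]
The Lipschitz property gives $|R|\le\kappa|DF-b|$, as well as $f(F)\in L^2(P)$
and $D^+f(F)\in L^2(P\otimes\mu)$. By \eqref{e:stein} and Lemma
\ref{l:mall}(b),
\begin{align*}
P(F\in A)-P(N\in A)&=c\,E[\Delta f(F)]-\Cov(F,f(F))\\
&=E\big[\Delta f(F)\,(c-\langle b,u\rangle)\big]-E\langle R,u\rangle .
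\end{align*}
Taking absolute values and the supremum over $A$ proves \eqref{e:m1}.

To deduce \eqref{e:m2}, note that
\[
|c-\langle b,u\rangle|\le|c-\langle DF,u\rangle|+\langle|DF-b|,|u|\rangle
\qquad\text{and}\qquad 2\,|DF-b|\le|DF|\,|DF-1|.
\]
The second inequality holds because $|DF-b|$ is the smaller of the two
consecutive integers $|DF|$ and $|DF-1|$; if it is not zero, the larger one is
at least $2$. Finally, \eqref{e:m3} is the Cauchy-Schwarz inequality applied to
$T_1$.
\end{proof}

\section{A counterexample in the first chaos}\label{s:ex}

In this section $\mu$ is the Lebesgue measure on $Z=\mathbb R$.

\begin{prop}[Necessity of the correction]\label{p:ex}
\begin{itemize}
\item[\rm(i)] For $c=2$, $c=4$ and every $c\ge5$, inequality \eqref{e:printed}
fails for some $F$ satisfying the assumptions of Theorem \ref{t:main}.
\item[\rm(ii)] Let $c$ be a positive even integer. If $K_1,K_2$ are constants
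such that $d_{TV}(F,\Po(c))\le K_1T_1+K_2T_2$ for all such $F$, then
$K_2>\kappa/2$.
\end{itemize}
\end{prop}

\begin{proof}
Given an integer $0\le m<c$, choose $B$ with $\mu(B)=(c-m)/2$ and set
\begin{equation}\label{e:ex}
F:=m+2\eta(B)=c+I_1(2\,\1_B).
\end{equation}
This is a $\Zp$-valued element of $\dom D$ with mean $c$, and
$DF=-DL^{-1}F=2\,\1_B$. It follows that
\[
T_1=|c-2m|,\qquad T_2=2(c-m).
\]
The parity of $F$ is deterministic, whereas $\Po(c)$ is even with probability
$(1+e^{-2c})/2$ and odd with probability $(1-e^{-2c})/2$. Consequently,
\begin{equation}\label{e:low}
d_{TV}(F,\Po(c))\ge\frac{1-e^{-2c}}2>\frac{c\kappa}2 .
\end{equation}
If $c$ is even, take $m=c/2$. Then $T_1=0$ and $T_2=c$, and (ii) follows from
\eqref{e:low}. Since $\kappa/c\le\kappa/2$, this also disproves
\eqref{e:printed}. If $c\ge5$, take $m$ with $|c-2m|\le1$. Then $T_1\le1$ and
$T_2\le c+1$, so the right-hand side of \eqref{e:printed} is at most
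$(2+1/c)\kappa<c\kappa/2$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $c=2$, the example is $F=1+2\,\Po(1/2)$. It is always odd, so its
distance to $\Po(2)$ exceeds $1/2$, while \eqref{e:printed} would bound this
distance by $(1-e^{-2})/2$.
\item We do not decide whether \eqref{e:printed} holds for the values
$c\in(1,5)\setminus\{2,4\}$.
\item For $m=0$ in \eqref{e:ex}, the bound \eqref{e:m1} equals $1-e^{-c}$, and
\eqref{e:m2} is three times as large. By \eqref{e:low}, the ratio between
\eqref{e:m1} and the true distance tends to $1$ as $c\to0$.
\end{enumerate}
\end{rem}

\section{Appendix: two identities of Malliavin calculus}

We prove Lemma \ref{l:mall} by the usual density argument. Call
$H=\hat\eta(B_1)\cdots\hat\eta(B_n)$, $n\ge1$, an \emph{elementary product} if
the sets $B_i$ are disjoint and have finite measure. By the construction of
multiple integrals for non-atomic $\mu$, the variable $H$ is the integral $I_n$
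of the symmetrization of $\1_{B_1\times\cdots\times B_n}$, and such kernels span
a dense subspace of the symmetric functions in $L^2(\mu^n)$. Writing
$H_i=\prod_{j\ne i}\hat\eta(B_j)$, the definitions give
\begin{equation}\label{e:elem}
D_zH=\sum_{i=1}^n\1_{B_i}(z)H_i=D^+_zH,\qquad -L^{-1}H=\frac1nH.
\end{equation}

\noindent\emph{Proof of (a).} Truncate the expansion of $F$ and approximate the
remaining kernels. This produces linear combinations $F_m$ of constants and
elementary products such that $F_m\to F$ in $L^2(P)$ and $DF_m\to DF$ in
$L^2(P\otimes\mu)$. If $\mu(B)<\infty$, then \eqref{e:mecke} and the
Cauchy-Schwarz inequality give
\[
E\int_B|D^+_zF-D^+_zF_m|\,\mu(dz)\le
E\big[|F-F_m|\,(\eta(B)+\mu(B))\big]\longrightarrow0.
\]
Since $D^+F_m=DF_m$ by \eqref{e:elem} and $\mu$ is $\sigma$-finite, we conclude
that $D^+F=DF$. \qed

\medskip
\noindent\emph{Proof of (b).} Fix $G$. By \eqref{e:cont}, both sides are
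continuous linear forms in $F\in L^2(P)$, and both vanish on constants. It is
thus enough to consider an elementary product $F=H$. Adding a point of $B_i$ to
$\eta$ does not change $H_i$, and $GH_i\,\eta(B_i)$ is integrable. Formula
\eqref{e:mecke} with $h=GH_i\1_{B_i}$ therefore yields
\[
\Cov(H,G)=E\big[GH_i\,(\eta(B_i)-\mu(B_i))\big]
=E\int_{B_i}H_i\,D^+_zG\,\mu(dz).
\]
By \eqref{e:elem}, the average of the right-hand side over $i=1,\dots,n$ is
$E\langle D^+G,-DL^{-1}H\rangle$. \qed

\end{document}
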